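\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\vd}{\mathcal{VD}}
\newcommand{\R}{\mathrm{Vor}}
\newcommand{\D}{\mathcal{D}}

\title{A Simpler Construction of Implicit Additively Weighted\\ Geodesic Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brewer and Wang recently showed that, in a simple $m$-gon preprocessed in linear time, the geodesic Voronoi diagram of $n$ additively weighted sites can be built implicitly in $O(n\log n+n\log^2 m)$ time, and prepared for $O(\log(n+m))$-time nearest neighbor queries in $O(n\log m)$ more time. We give a simpler proof of this theorem, with the same deterministic bounds.

Cutting the diagram at one point per site turns it into a heap-ordered binary tree. We assemble this tree from the leaves up, using two kinds of events and breaking ties arbitrarily. For point location, we replace each Voronoi edge by at most eight line segments. The only data structures we use are the classical ones for shortest paths, ray shooting, and planar point location.
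\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a simple polygon $P$ with $m$ vertices, and write $d(p,q)$ for the length of the shortest path inside $P$ between $p$ and $q$. Let $S$ consist of $n$ sites in $P$ with real weights $w(s)$, and put $d_s(p)=w(s)+d(s,p)$. Assigning every point $p$ to the sites that minimize $d_s(p)$ gives the \emph{additively weighted geodesic Voronoi diagram} $\vd(S)$.

The diagram has $O(n)$ edges, but these may consist of $\Theta(n+m)$ hyperbolic arcs. When many small site sets are processed in one large polygon, listing the arcs is too expensive. An \emph{implicit} diagram records only the plane graph, the coordinates of its vertices, and the site of each face.

\subsection{Our results}

We give a new proof of the main theorem of Brewer and Wang~\cite{BW}. Like them, we work on a real RAM with inputs in general position.

\begin{theorem}[Brewer and Wang]\label{thm:main}
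A simple polygon $P$ with $m$ vertices can be preprocessed in $O(m)$ time so that the following holds for every set $S$ of $n$ additively weighted sites in $P$. The implicit diagram $\vd(S)$ can be computed in $O(n\log n+n\log^2 m)$ time. From it, $O(n\log m)$ further time yields a data structure that finds a nearest site of any query point of $P$ in $O(\log(n+m))$ time.
\end{theorem}

The proof in~\cite{BW} generalizes Fortune's sweep~\cite{Fortune}. It maintains a changing diagram through five types of events. These include pocket events, at which the beach line jumps and many vertices may appear at once. Correctness rests on a case analysis of how each kind of edge is traced. The time bound uses tentative prune-and-search~\cite{KS} to compute Voronoi vertices, and the algorithm of Hershberger and Suri~\cite{HS99} when $n>m$. Point location goes through a decomposition into geodesic triangles and sectors.

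\subsubsection{Our approach}

We keep the sweep order of~\cite{BW}: points are reached by increasing \emph{height} $\min_s d_s(p)-d(o,p)$, where $o$ is a fixed vertex of $P$. We also keep their use of the triangle inequality at crossing shortest paths, and their idea of answering queries by vertical ray shooting among $O(n)$ segments. The simplifications are the following.

\begin{itemize}
\item We treat the exterior of $P$ as an ordinary face and cut the final diagram into a binary tree. One separating curve shows that heights never decrease toward the root. This replaces the case analysis.
\item The same curve shows that events of equal height may be handled in any order. Pockets need no detection and no processing. Two operations remain: insert a site, and merge two neighboring edges.
\item We locate a new site on the beach line without computing any of its vertices. So only $O(n)$ vertices are ever computed, and plain binary search is fast enough for them. The algorithm of~\cite{HS99} is not needed either.
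\item Eight segments per Voronoi edge separate all Voronoi edges from one another, which reduces point location to the straight-line case in one step.
\end{itemize}

\subsection{Other related work}

For unweighted sites, explicit constructions were given by Aronov~\cite{Aronov}, Papadopoulou and Lee~\cite{PL}, Oh and Ahn~\cite{OA}, Liu~\cite{Liu}, and Oh~\cite{Oh}, whose $O(m+n\log n)$ bound is optimal. Implicit diagrams appear in~\cite{OA} and in the work of Agarwal, Arge, and Staals~\cite{AAS}. Brewer and Wang first treated weights in~\cite{BW0}, with larger bounds than in Theorem~\ref{thm:main}. Our binary searches on funnels follow~\cite{AAS,BW0,OA}. The idea of cutting a Voronoi diagram into a tree was used by Aichholzer et al.~\cite{Aich} for a randomized algorithm in the Euclidean plane.

\paragraph{Outline.}
Section~\ref{sec:pre} collects basic facts, and Section~\ref{sec:overview} defines the tree and the algorithm. Sections~\ref{sec:prim} and~\ref{sec:site} implement its steps, and Section~\ref{sec:correct} analyzes it. Section~\ref{sec:pl} treats point location.

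\section{Preliminaries}\label{sec:pre}

Let $V_P$ be the vertex set of $P$, and $\pi(p,q)$ the shortest path from $p$ to $q$. This path is unique, depends continuously on its ends, and bends only at reflex vertices. Every locally shortest path is shortest. The \emph{anchor} of $q$ with respect to $p$ is the last point of $V_P\cup\{p\}$ before $q$ on $\pi(p,q)$. The \emph{junction} of $\pi(p,q)$ and $\pi(p,r)$ is their last common point; the two paths coincide up to it. The \emph{extension} of $\pi(p,q)$ is the segment that prolongs its last edge from $q$ through the interior of $P$ up to $\partial P$. A shortest path followed by its extension is still shortest.

\paragraph{Shortest path and ray-shooting queries.}
After $O(m)$ preprocessing, each of the following takes $O(\log m)$ time. We can compute distances, anchors, and junctions. We can obtain a search tree of depth $O(\log m)$ on the edges of $\pi(p,q)$, in which each search step gives an edge and its distance from $p$ in constant time~\cite{GH,H91}. We can find the first point of $\partial P$ hit by a ray, together with the index of its polygon edge~\cite{HS95}. This is all the preprocessing we do.

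\paragraph{General position.}
Sites \emph{tie} at $p$ if their weighted distances to $p$ are equal. As in~\cite{BW}, we assume:
\begin{description}
\item[(G1)] The sites are interior to $P$, and no three points of $S\cup V_P$ are collinear.
\item[(G2)] Two sites $a,b$ never tie at a point of $V_P\cup\{a,b\}$, three never tie on $\partial P$, and four never tie.
\end{description}

\paragraph{Regions and bisectors.}
The \emph{region} $\R(a)$ consists of the points that have $a$ as a nearest site. The \emph{bisector} $B(a,b)$ consists of the points where $a$ and $b$ tie. We say that $b$ \emph{dominates} $a$ if $d_b(a)<d_a(a)$. Then $d_b<d_a$ everywhere, so $\R(a)$ is empty. The next facts go back to Aronov~\cite{Aronov}. Their proof uses only (G2) and allows a site at a convex vertex of $P$.

\begin{lemma}\label{lem:basic}
(1) If $p\in\R(a)$, then $a$ is the only nearest site of each point of $\pi(a,p)\setminus\{p\}$.
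(2) The nonempty regions are closed topological disks. Their boundaries form a connected plane graph of size $O(n)$ whose vertices have degree three. If neither of $a,b$ dominates the other, then $B(a,b)$ is an arc that meets $\partial P$ exactly at its two ends.
\end{lemma}

\begin{proof}
(1) Suppose that $d_b(y)\le d_a(y)$ for some $b\ne a$ and $y\in\pi(a,p)\setminus\{p\}$. Then
$d_b(p)\le d_b(y)+d(y,p)\le d_a(p)\le d_b(p)$, so $\pi(b,p)$ also ends with $\pi(y,p)$. The two paths merge at a point of $V_P\cup\{a,b\}$. The sites tie there, contrary to (G2).

(2) Outside $V_P\cup\{a\}$, the function $d_a$ is continuously differentiable, and its gradient at $p$ is the unit direction of the last edge of $\pi(a,p)$. By (1), different nearest sites of a point have different gradients. Three distinct unit vectors are affinely independent, and two distinct directions of arrival at an edge of $P$ have different components along that edge. By the implicit function theorem, two regions meet along smooth arcs transversal to $\partial P$, and three regions meet in vertices of degree three. Thus each nonempty region is a compact planar surface with boundary. It contracts to its site along shortest paths, so it is a disk. This gives connectivity and, by Euler's formula, the size bound. The case of two sites gives the claim on bisectors.
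\end{proof}

We identify $\vd(S)$ with this graph, which contains $\partial P$. Edges not on $\partial P$ are \emph{Voronoi edges}. Each bounded face is named by its site, and the outer face is named $\infty$. A \emph{meeting point} of three sites is a point where they tie. A meeting point of $a,b,\infty$ is an end of $B(a,b)$. Every vertex of $\vd(S)$ is a meeting point of its three faces.

\paragraph{Funnels.}
Let $\beta$ be a segment in $P$ or a subarc of $B(a,b)$, with ends $u,v$. Let $j$ be the junction of $\pi(a,u)$ and $\pi(a,v)$. The \emph{funnel of $a$ over $\beta$} is the closed region bounded by $\beta$ and the two \emph{sides} $\pi(j,u)$ and $\pi(j,v)$; its \emph{apex} is $j$. It lies in $P$, and a path $\pi(a,p)$ with $p\in\beta$ crosses neither $\beta$ nor the sides. It therefore has the usual structure~\cite{LP,AAS}: the anchor of each $p\in\beta$ is a vertex of a side, and the extensions of the side edges cut $\beta$, in order, into subarcs with constant anchor.

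\section{Algorithm overview for constructing $\boldsymbol{\vd(S)}$}\label{sec:overview}

Fix a convex vertex $o$ of $P$. For a site $a$, define
\[
h_a(p)=d_a(p)-d(o,p),\qquad t_a=h_a(a),
\]
and put $t_\infty=-\infty$. The \emph{height} of $p$ is $h(p)=\min_{a\in S}h_a(p)$, so $h=h_a$ exactly on $\R(a)$. Let $\rho_a$ be the extension of $\pi(o,a)$, and let $\bar a\in\partial P$ be its far end. The triangle inequality gives the following.

\begin{observation}\label{obs}
If $y\in\pi(o,p)$, then $h_a(y)\ge h_a(p)$ for every site $a$, and so $h(y)\ge h(p)$. If $y\in\pi(a,p)$, then $h_a(y)\le h_a(p)$. In both cases, $h_a(y)=h_a(p)$ exactly when $y$ lies on both paths. In particular, $h_a\ge t_a$, with equality exactly on $\rho_a$.
\end{observation}

The \emph{key} of a meeting point $v$ is $h_a(v)$, for any site $a$ that defines it. Our last assumption is:
\begin{description}
\item[(G3)] The numbers $t_s$ differ from each other, from all keys, and from all $h_a(r)$ with $a\in S$, $r\in V_P$.
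\end{description}
This is the assumption of~\cite{BW} that site events coincide with no other events, imposed on all subsets of $S$. Given (G1) and (G2), an infinitesimal perturbation of the weights~\cite{EM} establishes it without changing the combinatorial structure of $\vd(S)$. We do \emph{not} assume that the keys are distinct, since ties behind a reflex vertex can survive every small perturbation.

\subsection{Cutting the diagram into a tree}

For an undominated site $a$, let the \emph{cut point} $z_a$ be the last point of $\rho_a$ in $\R(a)$. By (G3), it is interior to an edge of $\vd(S)$. Call the face $b$ across that edge the \emph{parent} of $a$. Then $t_b<t_a$: if $b$ is a site, we have $t_b\le h_b(z_a)=h_a(z_a)=t_a$. Hence the edges that contain cut points form a spanning tree of the dual graph, rooted at $\infty$. By planar duality, the remaining edges form a spanning tree of $\vd(S)$.

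Make $o$ a vertex, and split each cut point into two leaves. The result is a plane binary tree $T=T(S)$ with root $o$. Direct its edges upward, toward $o$. An edge has \emph{type} $(a,b)$ if face $a$ is on its left and $b$ on its right. At an internal node other than $o$, the left and right child edges have types $(a,b)$ and $(b,c)$ for three distinct faces, and the edge above has type $(a,c)$. We call $b$ the \emph{middle face}.

The next two lemmas are proved in Section~\ref{sec:fence}. Statements about $T$ apply equally to $T(A)$ for nonempty $A\subseteq S$, with the height function $\min_{a\in A}h_a$.

\begin{lemma}\label{lem:heap}
If a point $p$ of $T$ lies below a point $q$ of $T$, then $h(p)\le h(q)$.
\end{lemma}

\begin{lemma}\label{lem:subset}
An edge of $T$ with both faces in $A\cup\{\infty\}$ is contained in an edge of $T(A)$ with the same direction.
\end{lemma}

\subsection{Defining events}

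We first discard each site with $t_s>h(o)$. Such a site is dominated, because $h(s)\le h(o)<h_s(s)$. We then process the nodes of $T$ from the bottom up.

The \emph{front} is the left-to-right list of the edges whose lower end has been processed and whose upper end has not. We keep it in a balanced search tree, storing the type and lower end of each edge. Each \emph{gap} of the list has a face: the gap between edges of types $(a,b)$ and $(b,c)$ has face $b$, and the two outer gaps have face $\infty$. Initially the front is empty, and its only gap has face $\infty$.

The \emph{track} of a front edge starts at its lower end and follows its direction, either along its bisector up to $\partial P$, or along $\partial P$ up to $o$. Consider consecutive front edges of types $(a,b)$ and $(b,c)$ with $a\ne c$. If a point $v$ is, on both tracks, the first meeting point of $a,b,c$ after the start, then $v$ is the \emph{candidate} of the pair.

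A priority queue holds the remaining sites $s$, with keys $t_s$, and the candidates of all currently consecutive pairs. We repeatedly remove any item of minimum key.
\begin{enumerate}
\item \emph{Site event.} If the site $s$ is dominated, discard it. Otherwise find the gap in which its two leaves belong. If the gap has face $c$, insert edges of types $(c,s)$ and $(s,c)$ that start at $z_s$.
\item \emph{Merge event.} End the two edges at their candidate $v$, and replace them by one edge of type $(a,c)$ that starts at $v$.
\end{enumerate}
When the queue is empty, we join the last two edges at $o$ and glue each pair of leaves back together.

\section{Geometric primitives}\label{sec:prim}

\begin{lemma}\label{lem:cross}
Let $\sigma$ be a segment on a shortest path that starts at the site $a$. Then $\sigma\cap B(a,b)$ has at most one point, and it can be computed in $O(\log m)$ time.
\end{lemma}

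\begin{proof}
Along $\sigma$, the function $d_a$ is linear and $d_b-d_a$ is nonincreasing. There is at most one zero, by Lemma~\ref{lem:basic}(1) for $\{a,b\}$. If the signs at the ends of $\sigma$ differ, we do binary search on the side edges of the funnel of $b$ over $\sigma$. A step intersects the line of an edge with $\sigma$ and evaluates both distances there, in constant time. The search gives the anchor of the zero with respect to $b$, and an equation of constant degree remains.
\end{proof}

\begin{lemma}\label{lem:meet}
Three faces have at most two meeting points. These points, and the candidate of a pair of front edges, can be computed in $O(\log^2 m)$ time.
\end{lemma}

\begin{proof}
Consider first the faces $a,b,\infty$. The extensions of $\pi(b,a)$ and $\pi(a,b)$ end at points of $\partial P$ where $d_a-d_b$ has opposite signs. So each of the two boundary chains between these points contains one end of $B(a,b)$. A binary search on the sign finds the edge of the chain that contains this end. Two more searches, on the funnels of $a$ and $b$ over that edge, find its anchors, and we then solve for it. Every search step takes $O(\log m)$ time.

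Next consider three sites $a,b,c$ and their own diagram. Their meeting points are its interior vertices, and $d_c-d_a$ changes sign along $B(a,b)$ exactly at these points. Since $K_{3,3}$ is not planar, there are at most two of them, and if there are two, then some region misses $\partial P$. Say that it is $\R(a)$. It is bounded by an arc of $B(a,b)$ and an arc of $B(a,c)$, each joining the two meeting points. The extension of $\pi(c,a)$ must leave $\R(a)$, and $d_a<d_c$ all along it. Hence it crosses $B(a,b)$ between the two meeting points. The same holds with $b$ and $c$ exchanged.

We therefore do the following for all six ways of naming the sites. Split $B(a,b)$ at its crossing with the extension of $\pi(c,a)$, if there is one. For each resulting arc with opposite signs of $d_c-d_a$ at its ends, do binary search for a sign change on the funnels of $a$ and $b$ over the arc. A step extends a side edge, intersects the extension with $B(a,b)$ by Lemma~\ref{lem:cross}, and evaluates the sign, in $O(\log m)$ time. This gives $O(1)$ possible anchors per site. By the previous paragraph, they include the anchors of every meeting point. For each triple of anchors we find the isolated solutions of a system of constant degree, and check them by distance queries.

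To determine a candidate, it remains to order $O(1)$ points along a track. On $\partial P$ we use edge indices. For $p\in B(a,b)$, the extensions of the paths $\pi(a,p)$ are pairwise disjoint and lie on the side of $b$. Their far ends thus have the same order on $\partial P$ as the points $p$ have on $B(a,b)$.
\end{proof}

\section{Processing the site events}\label{sec:site}

Consider the event of a site $s$, and let $t=t_s$. In this section we assume that the processed nodes are exactly those of height less than $t$. Lemma~\ref{lem:correct} will justify this.

For $A\subseteq S\setminus\{s\}$, let $\D_A$ be the diagram of $A$ and one more site, placed at $o$ with weight $t$. These sites satisfy (G2), because of (G3). So the region of $o$,
\[
W_A=\{p: h_a(p)\ge t\text{ for all }a\in A\},
\]
is a disk. We order its boundary counterclockwise from $o$. For $A=S\setminus\{s\}$, this disk is $W=\{p:h(p)\ge t\}$, and $\partial W$ is the beach line of~\cite{BW}.

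The vertices of $W$ are the points of $T$ of height $t$, apart from $z_s$. By Lemma~\ref{lem:heap}, there is one such point $p_e$ on each front edge $e$. As $e$ enters $W$ at $p_e$, its left and right faces border $W$ just before and just after $p_e$. The part of $T$ in $W$ is a plane tree with its root and leaves on $\partial W$. Hence the left-to-right order of these leaves is their order on $\partial W$.

Let $\gamma=\pi(\bar s,o)$, directed toward $o$. We say that $e$ is \emph{left} or \emph{right of $s$} if $p_e$ lies strictly on that side of $\gamma$. By Observation~\ref{obs}, $\gamma\cap W=\pi(y,o)$ for some point $y\in\partial W$. A point of $\partial W\setminus\gamma$ is left of $\gamma$ exactly when it precedes $y$. The same holds for each $W_A$.

\begin{lemma}\label{lem:gap}
Consider a gap with face $c$. Suppose that the edge before it, if any, is left of $s$, and the edge after it, if any, is right of $s$. Then either $c$ dominates $s$, or $s$ is undominated and its two leaf edges belong in this gap, with types $(c,s)$ and $(s,c)$.
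\end{lemma}

\begin{proof}
The point $y$ is interior to the part of $\partial W$ that corresponds to the gap, and this part borders $c$. If $s$ is dominated, then $s\notin W$, so $y\in\pi(o,s)\setminus\{s\}$ and $h(y)=t$. The site attaining this height is not $s$, so it is $c$. Then $h_c(s)\le h_c(y)=h_s(s)$, and $c$ dominates $s$ by (G2). If $s$ is undominated, then $y=z_s$, and the face across it is $c$. The two leaf edges leave $y$ with $\R(s)\subseteq W$ between them.
\end{proof}

\begin{lemma}\label{lem:compare}
Given a front edge $e$, in $O(\log m)$ time we can either find that a face of $e$ dominates $s$, or decide whether $e$ is left or right of $s$.
\end{lemma}

\begin{proof}
Name the faces of $e$ so that $t_b<t_a<t$, and let $A=\{a,b\}\setminus\{\infty\}$. Domination is tested by distance queries, so suppose that neither face dominates $s$. Then $p_e\notin\pi(o,s)$, and $p_e\notin\rho_s$ by (G3). Thus $p_e$ is a vertex of $W_A$ that is not on $\gamma$.

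Write $\gamma\cap W_A=\pi(y,o)$. The point $y$ is the first point of $\rho_s$ where $s$ ties with a site of $A$, or $\bar s$ if there is none. We compute it by Lemma~\ref{lem:cross}. Let $R$ be the region of $a$ in $\D_A$. If $b$ is a site, then it is the only nearest site in $\D_A$ along $\rho_b$, where $h_b=t_b<t_a$. In particular, its region reaches $\partial P$.

\emph{Case 1: $y\in R$.} The disks $R$ and $W_A$ share only one edge. Otherwise, a closed curve through their interiors that crosses two shared edges would enclose a vertex, and hence all of a third face. This is impossible, as every other face reaches $\partial P$. So $y$ lies on the shared edge that ends at $p_e$. It follows that $e$ is right of $s$ exactly when $a$ is the left face of $e$.

\emph{Case 2: $y\notin R$.} If $y=\bar s$, let $\Gamma=\gamma$. Otherwise $y$ lies in the region of $b$, and we let $\Gamma$ run from $\bar b$ along $\rho_b$, $\pi(b,y)$, and $\pi(y,o)$. In both cases $\Gamma$ is a simple curve from $\partial P$ to $o$ that agrees with $\gamma$ inside $W_A$. So $p_e$ is on the same side of $\Gamma$ as of $\gamma$. By Lemma~\ref{lem:basic}(1), $\Gamma$ avoids the connected set $R$, which contains $p_e$ and $a$. It therefore suffices to find the side of $\Gamma$ that contains $a$.

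The side of $\bar a$ is given by its position on $\partial P$. The site $a$ is on the opposite side exactly when $\rho_a$ crosses $\Gamma$, where a contact at $\bar a$ counts as a crossing. Shortest paths from $o$ do not meet again after parting, so by (G1) the segment $\rho_a$ can cross only the part $\pi(b,y)$, and only once. The anchor of such a crossing is on the funnel of $b$ over $\rho_a$. Hence we need only test the $O(1)$ edges of $\pi(b,y)$ that contain its junction with $\pi(b,a)$ or with $\pi(b,\bar a)$.
\end{proof}

A binary search on the front with Lemma~\ref{lem:compare} either finds that $s$ is dominated or ends in a gap as in Lemma~\ref{lem:gap}. If $s$ is undominated, then $z_s$ is $\bar s$ when $c=\infty$, and $\rho_s\cap B(s,c)$ otherwise. All of this takes $O(\log n\log m)$ time.

\section{Algorithm correctness and time analysis}\label{sec:correct}

\subsection{A separating curve}\label{sec:fence}

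Let $q$ be a point of $T$ other than the root and the leaves, and let the edge leading upward from $q$ have type $(a,c)$. The \emph{descent} from $q$ into $a$ follows $\pi(q,a)$ and then $\rho_a$ up to $z_a$. It continues in the same way from $z_a$ into the parent of $a$, and stops on $\partial P$ when the next face is $\infty$. We read $\pi(q,\infty)$ as the single point $q$. The \emph{fence} $C_q$ is the closed curve formed by the descents into $a$ and $c$ and an arc outside $P$. By Observation~\ref{obs}, the height never increases along a descent. Therefore:
\begin{description}
\item[(F1)] Every point of $C_q\cap P$ has height at most $h(q)$. Those not on $\pi(q,a)\cup\pi(q,c)$ have height at most $\max(t_a,t_c)<h(q)$.
\end{description}
The last inequality is strict because $q$ is not a cut point.

The paths that make up a fence may touch $\partial P$. Since regions are disks, an arbitrarily small perturbation pushes these paths into the interiors of their regions. The fence then meets $\vd(S)$ only at cut points and in one crossing at $q$ (just above $q$, if $q$ is a node). Let $p\neq q$ be a point of $T$ that is not a leaf. The tree path from $p$ to $o$ crosses the perturbed fence once if $p$ is below $q$, and otherwise not at all. The parity of the number of crossings between a path and a closed curve depends only on the ends of the path. Therefore:
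\begin{description}
\item[(F2)] The path $\pi(o,p)$ crosses the perturbed fence an odd number of times if and only if $p$ is below $q$. In that case, by compactness, $\pi(o,p)$ meets $C_q$ itself.
\end{description}

\begin{proof}[Proof of Lemma~\ref{lem:heap}]
By continuity, we may assume that $p$ is not a leaf and $q$ is not the root. By (F2), there is a point $y\in\pi(o,p)\cap C_q$. Observation~\ref{obs} and (F1) give $h(p)\le h(y)\le h(q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subset}]
Let the edge have type $(a,c)$. Its interior points have the same nearest sites in $A$ as in $S$, and do not lie on $\rho_x$ for such a site $x$. So the edge is contained in one edge of $T(A)$. Take two of its interior points, with $p$ below $q$ in $T$. The fences of $q$ in $T$ and in $T(A)$ share $\pi(q,a)\cup\pi(q,c)$, which we perturb in the same way. Adding sites can only lower heights, so by (F1) all their other points in $P$ satisfy $h\le\max(t_a,t_c)<h(p)$. These points avoid $\pi(o,p)$. The two parities in (F2) are thus equal, and $p$ is below $q$ in $T(A)$ too.
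\end{proof}

To handle ties, we examine when equality holds in Lemma~\ref{lem:heap}. Say that a site $x$ \emph{escorts} a point $p$ if $\pi(x,p)$ and $\pi(o,p)$ end with a common segment of positive length.

\begin{lemma}\label{lem:tie}
Let $v\ne o$ be a node of $T$ with child edges of types $(a,b)$ and $(b,c)$.
(1) If $p\notin V_P$ is interior to the left child edge and $h(p)=h(v)$, then $a$ is a site that escorts $p$. The same holds for the right child edge and $c$.
(2) The middle face $b$ does not escort $v$.
\end{lemma}

\begin{proof}
Let $p$ be any point with $h(p)=h(v)$ such that $\pi(o,p)$ meets $C_v$, say at $y$. Then $h(y)\ge h(v)$, so by (F1) we have $y\in\pi(x,v)$ for a site $x\in\{a,c\}$. Equality must hold throughout
\[
h(p)\le h_x(p)\le h_x(y)\le h_x(v)=h(v).
\]
By Observation~\ref{obs}, this means that
\begin{equation}\label{eq:tie}
p\in\R(x),\qquad y\in\pi(x,p),\qquad y\in\pi(o,v).
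\end{equation}

(1) By (F2), \eqref{eq:tie} applies to $p$. The only faces at $p$ are $a$ and $b$, so $x=a$. If $y\ne p$, then $\pi(a,p)$ and $\pi(o,p)$ both end with $\pi(y,p)$. If $y=p$, then $\pi(a,v)$ and $\pi(o,v)$ both end with $\pi(p,v)$. Neither path starts or bends at $p$, so they also agree just before $p$.

(2) Otherwise, take $p\ne v$ on the common segment, close to $v$. Then $h(p)=h(v)$, and $b$ is the only nearest site of $p$. By (F1), the fence avoids $\R(b)\setminus\{v\}$ near $v$, so $p$ can be joined to a child edge of $v$ without meeting it. By parity, $\pi(o,p)$ meets $C_v$. This contradicts \eqref{eq:tie}.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Every event discards a dominated site, creates the two leaves of a site, or creates the common upper end of two sibling edges of $T$. When the queue is empty, all nodes other than $o$ have been processed.
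\end{lemma}

\begin{proof}
Suppose that all events so far were correct. Let $u\neq o$ be an unprocessed node. At or below $u$ there is an unprocessed node that either is a leaf or has two processed children. In the first case, its site is in the queue. In the second case, its child edges are consecutive in the front, and no meeting point of their three faces is interior to them. The node is then their candidate. So the queue is nonempty, and by Lemma~\ref{lem:heap} its minimum key $\tau$ satisfies
\begin{equation}\label{eq:min}
\tau\le h(u)\quad\text{for every unprocessed node }u\ne o.
\end{equation}

Suppose that the next item is a site $s$. It was in the queue during all earlier events, so every processed node has height at most $t_s$. With \eqref{eq:min} and (G3), this gives the assumption of Section~\ref{sec:site}, and the event is correct.

Suppose that the next item is the candidate $v$ of edges $e,e'$ of types $(a,b),(b,c)$. Let $u,u'$ be their upper ends in $T$, and let $A=\{a,b,c\}\setminus\{\infty\}$. By Lemma~\ref{lem:subset} and the definition of a candidate, $e$ and $e'$ lie on the left and right child edges of $v$ in $T(A)$. In particular $u,u'\neq o$. Lemma~\ref{lem:heap} for $T(A)$ and \eqref{eq:min} give $h(u)=h(u')=\tau$.

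We claim that $e$ is a left child edge in $T$. If $u=v$, this holds because the two trees agree near $v$, including directions, by Lemma~\ref{lem:subset}. If $u\ne v$, then $a$ escorts $u$, by Lemma~\ref{lem:tie}(1) for $T(A)$. By Lemma~\ref{lem:tie}(2) for $T$, the face $a$ is not the middle face at $u$, which proves the claim. Symmetrically, $e'$ is a right child edge in $T$.

All leaves below $u$ have height less than $\tau$, by Lemma~\ref{lem:heap} and (G3), so they have been processed. Hence the front has an edge in the right branch of $u$. The leftmost such edge is the successor $e'$ of $e$, so $u'$ is at or below $u$. Symmetrically, $u$ is at or below $u'$. Thus $u=u'$. This node is a meeting point of $a,b,c$ that does not come after $v$ on the tracks, so it is $v$.
\end{proof}

\subsection{Time analysis}

By Lemma~\ref{lem:correct}, there are $O(n)$ events. Each changes $O(1)$ consecutive pairs, so updating the front and the queue takes $O(\log n+\log^2m)$ time by Lemma~\ref{lem:meet}. The searches of Section~\ref{sec:site} add $O(n\log n\log m)$ time in total. For $n\le m$, this proves the construction bound of Theorem~\ref{thm:main}.

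\paragraph{The case $\boldsymbol{n>m}$.}
Brewer and Wang settle this case by building the explicit diagram in $O(n\log n)$ time with the algorithm of~\cite{HS99}. One could do the same here, but it is enough to speed up the comparisons.

Divide each track into \emph{pieces} at the vertices of $P$ and wherever the anchor with respect to one of its sites changes. A piece is a segment or a hyperbolic arc. Given its start, we find its end in $O(\log m)$ time, using Lemma~\ref{lem:cross} and the funnels over the rest of the bisector or polygon edge. A vertex $r\in V_P\cap\R(a)$ causes at most two divisions on $T$: one at $r$, and one where the extension of $\pi(a,r)$ reaches the boundary of $\R(a)$.

Each front edge $e$ stores one piece, its start $x$, and the far end $\bar x$ of the extension of $\pi(o,x)$. Let $a$ be a site of $e$. By Lemmas~\ref{lem:heap} and~\ref{lem:subset}, applied to the sites of $e$, the function $h_a$ is nondecreasing along the track. Before comparing $e$ with $s$, we advance to the next piece as long as the stored one ends with $h_a<t_s$. The stored piece then contains $p_e$. Over the whole algorithm, advancing takes $O((n+m)\log m)$ time.

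Suppose that $s$ is undominated. Then $\pi(o,s)\subseteq W$, so before $p_e$ the piece can meet $\gamma$ only on $\rho_s$. A common point of the piece and $\rho_s$ comes before $p_e$ exactly when $d_a<d_s$ there. If there are such points, then $p_e$ is on the side toward which the piece leaves the last one. Otherwise $p_e$ is on the side of $x$, which is the side of $\bar x$. This test takes constant time.

We search with this test, and then recheck the edges next to the resulting gap by Lemma~\ref{lem:compare}. If the recheck fails, then $s$ is dominated. If it succeeds, Lemma~\ref{lem:gap} applies. A search now costs $O(\log n+\log m)$, and the total is again $O(n\log n+n\log^2m)$.

\section{Implicit point location}\label{sec:pl}

Assume that $\vd(S)$ has a Voronoi edge, since otherwise one site answers all queries. For each Voronoi edge $e$ and each of its two sites $a$, let $F(a,e)$ be the funnel of $a$ over $e$. It lies in the disk $\R(a)$, and by Lemma~\ref{lem:basic}(1) its points outside $e$ have no other nearest site. \emph{Select the first and the last edge of both sides of every such funnel.} This gives $O(n)$ segments in $O(n\log m)$ time. They do not cross, since shortest paths from one site do not cross. They divide the interior of $P$ into open connected sets, which we call \emph{rooms}.

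\begin{lemma}\label{lem:room}
Every room meets at most one Voronoi edge.
\end{lemma}

\begin{proof}
Otherwise, some path in a room joins interior points of two Voronoi edges $e\ne e'$ and meets no Voronoi edge in between. This path lies in one region $\R(a)$. Let $j$ and $j'$ be the apexes of $F=F(a,e)$ and $F(a,e')$, and name the edges so that $d(a,j)\ge d(a,j')$.

Starting from $e$, the path enters $F$, and it ends outside $F$. It leaves $F$ for the last time through a side edge $g$ that was not selected. Thus $g$ is a diagonal of $P$, and its endpoint $r$ nearer to $a$ satisfies $d(a,r)>d(a,j)$. Of the two subpolygons bounded by $g$, one contains $F$, and therefore $j$ and $a$. The other contains the rest of the path. It contains all of $e'$, because $e'$ avoids $g$. So the shortest paths from $a$ to both ends of $e'$ meet $g$. Since $g$ lies on a shortest path from $a$, both pass through $r$. Hence $d(a,j')\ge d(a,r)>d(a,j)$, a contradiction.
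\end{proof}

Let $H$ be the plane graph formed by the selected segments and $\partial P$. We represent $\partial P$ by the $O(n)$ arcs between endpoints of selected segments. The graph $H$ is connected. Indeed, $\vd(S)$ is connected, the ends of each Voronoi edge are joined by the sides of a funnel, and every unselected side edge has both ends on $\partial P$.

The interior of each segment or arc of $H$ has a single nearest site, which we know from $\vd(S)$. Label each room with the sites of the segments and arcs around it. A room that meets no Voronoi edge lies in one region and gets that label. By Lemma~\ref{lem:room}, any other room lies in the two regions of its Voronoi edge $e$. It gets both labels, since $e$ leaves each of its ends between selected segments of its two funnels. So it suffices to find a room whose closure contains the query point, and then make at most two distance queries.

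\paragraph{The case $\boldsymbol{n\le m}$.}
We build $H$ by sorting. We then build the structure of Sarnak and Tarjan~\cite{ST}, which answers vertical ray-shooting queries among $O(n)$ noncrossing segments in $O(\log n)$ time. Both steps take $O(n\log n)=O(n\log m)$ time. From a query point we shoot upward, both in this structure and in $P$. If a selected segment is hit first, we take the room below it. If $\partial P$ is hit first, a binary search on the arcs gives the room. A query takes $O(\log n+\log m)$ time.

\paragraph{The case $\boldsymbol{n>m}$.}
We list all edges of $P$, so that $H$ becomes a connected straight-line plane graph of size $O(n)$. No sorting is needed. The diagram gives the order of its vertices along $\partial P$. The order of the segments around a site or a vertex of $P$ follows from the order of the diagram's vertices around the region that contains it, as shortest paths from one site do not cross. In $O(n)$ time we triangulate the faces~\cite{Chazelle} and build Kirkpatrick's structure~\cite{Kirk}, which locates a point in $O(\log n)$ time.

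\medskip
In both cases the construction takes $O(n\log m)$ time and a query takes $O(\log(n+m))$ time. Theorem~\ref{thm:main} follows.

\section{Conclusion}

Once the diagram is viewed as a heap-ordered tree, the sweep becomes a greedy merging of neighboring edges, and one separating curve proves it correct even in the presence of ties. The term $n\log^2m$ is due to Lemma~\ref{lem:meet} and, for $n\le m$, to the searches of Section~\ref{sec:site}. We do not know whether it can be lowered to $n\log m$.

\end{document}
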